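\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\prt}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Exact solutions of nonlinear acoustic equations for diffracting beams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact solutions of equations of Khokhlov-Zabolotskaya type are constructed in which every
wave front is a paraboloid with a curvature of its own. A physical argument indicates their
form and a direct method proves it. For an arbitrary nonlinearity and $N$ transverse dimensions
we find all waves that are uniform along their fronts; they contain $(N+1)(N+2)/2$ arbitrary
functions of the phase instead of one. For the quadratic nonlinearity we solve by quadratures
the initial value problem for a focused or unfocused pulse whose amplitude is any quadratic
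polynomial in the transverse coordinates, with coefficients depending arbitrarily on the phase.
Diffraction and nonlinearity are both kept exactly. For periodic beams the problem reduces
to ordinary differential equations. As an example, we obtain the exact breaking time of a
three-dimensional beam with a parabolic amplitude profile, and the threshold below which
diffraction prevents breaking inside this beam.
\end{abstract}

\maketitle

\section{Introduction}

Intense sound beams, such as those used in medical ultrasound and in sonar, are shaped by two
effects acting together: nonlinearity steepens the wave profile, and diffraction spreads the wave
across the beam \cite{hb-98}. The standard model containing both effects is the
Khokhlov-Zabolotskaya (KZ) equation \cite{lrt-1948,kz-1969}. In non-dimensional variables, and in
the frame moving with the linear sound velocity, we write it as
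\begin{equation}\label{kz}
  (u_t+f(u)u_x)_x+\frac12\Delta_\bot u=0 .
\end{equation}
Here $u$ is the flow velocity, $x$ is the coordinate along the beam, $\Delta_\bot$ is the Laplacian
in the transverse coordinates $\bz=(z_1,\ldots,z_N)$, and the smooth function $f(u)$ is the nonlinear
correction to the sound velocity. Ordinary acoustics corresponds to $f(u)=u$, $N=2$. For $f(u)=u$,
$N=1$, Eq.~(\ref{kz}) is the integrable dispersionless Kadomtsev-Petviashvili equation.

In the integrable case large families of solutions are provided by the hodograph method
\cite{kodama-88} and by solvable nonlinear Riemann problems \cite{ms-rh}; the latter include waves
that break at a single point. These methods rest on integrability. Without it, particular solutions
have been obtained from symmetries \cite{vv-76,klr-07} and from special substitutions
\cite{lr-92,xu-07}, among them the quadric {\it ansatz} \cite{dp-21} (see \cite{hpk-26} for its recent
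development at $N=1$). Waves with an arbitrary profile and paraboloidal fronts were studied by Manakov and
Santini \cite{ms-11} for $f=u$ and by Santucci and Santini \cite{ss-16} for $f=u^n$. Kamchatnov and
Pavlov \cite{kp-16} allowed the principal curvatures of the paraboloid to have any values and signs.
Conde and G\"ung\"or \cite{cg-18} interpreted these solutions as group-invariant ones and, for $f=u$,
extended them by means of the full point symmetry group. In all these paraboloidal waves the fronts at
a given moment are translates of one surface. Apart from a polynomial background, the field
is the same at all points of a front, so there is no beam to diffract, and breaking occurs on a whole
front at once. Beams of non-uniform amplitude are usually treated numerically, or approximately by
the paraxial method of Rudenko, Soluyan and Khokhlov \cite{rsk-75} and Hamilton, Khokhlova and Rudenko
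\cite{hkr-97}. From that method we borrow the idea of introducing a phase variable attached to the
distorted fronts and expanding in powers of the distance from the axis.

Our purpose is to remove both restrictions, the common curvature of the fronts and the uniformity of
the amplitude, while keeping the solution exact. Section II explains on physical grounds why this is
possible. Section III contains the proofs. There we find, for any $f$ and $N$, all waves
that are uniform along their fronts, and for $f=u$ we solve the initial value problem for beams with a
quadratic transverse distribution of amplitude. Each family contains the corresponding solutions of
\cite{ms-11,ss-16,kp-16} and, for $N=2$, has six arbitrary functions of the phase in place of one.
To our knowledge these families have not been given before. We also prove that the pulse solutions
describe sources of finite aperture exactly in an explicit region. Examples are worked out in
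section IV, and section V sums up.

\section{Physical derivation of the solutions}

The reasoning of this section serves only as a guide; the formulas it leads to are proved in the
next one. Let us regard a pulse as a train of small steps labelled by a phase $\theta$. According to
geometrical acoustics \cite{landau,whitham-74}, the front $x=X(t,\bz,\theta)$ of each step obeys the
eikonal equation
\begin{equation}\label{eik0}
  X_t=f(u)+\frac12(\nabla X)^2 ,
\end{equation}
its rays are given by $d\bz/dt=-\nabla X$, and the height of the step is inversely proportional to the
square root of the cross-section of a ray tube.

Suppose that at $t=0$ the front is the paraboloid $x=\theta-kr^2/2$, where $r=|\bz|$, and that the field
on it is uniform. The rays are then $r=r_0(1+kt)$, and all ray tubes expand by the same factor
$(1+kt)^N$. Hence the step keeps a uniform height along its front, and the next step again travels in
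a uniform field. The nonlinear displacement is the same at all points of a front, which therefore
remains a paraboloid. Nothing in this argument requires different steps to have the same $k$.
Summing the steps of an initial profile $u=F(\theta)$ with $F(0)=0$, we get
\begin{equation}\label{phys1}
  u=\int_0^\theta\frac{F'(s)\,ds}{[1+tk(s)]^{N/2}},\qquad
  x=\theta-\frac{k(\theta)r^2}{2[1+tk(\theta)]}+\int_0^tf(u)\,dt' ,
\end{equation}
where the last integral is taken at fixed $\theta$. For constant $k$ this is the known solution.

Now let $f=u$ and consider a beam with plane initial fronts and the parabolic amplitude
$u=F(x)(1-r^2)$. The argument cannot be applied to $u$, which is not uniform. However, the quantity
$\xi=x-tu$ is uniform on the initial fronts. Since $\xi_t+u\xi_x=-t(u_t+uu_x)$ and
$\Delta_\bot\xi=-t\Delta_\bot u$, it satisfies
\begin{equation}\nonumber
  (\xi_t+u\xi_x)_x+\frac12\Delta_\bot\xi=0 ,
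\end{equation}
that is, it propagates by the same law as $u$ itself. We may therefore expect $\xi$ to stay uniform.
If the amplitude on a front is $u=u_0-\alpha r^2$, then the front $x=\xi+tu$ is a paraboloid, and the
terms with $r^2$ in (\ref{eik0}) give $\alpha_t=-2t\alpha^2$. Thus $\alpha=F/(1+t^2F)$, and the rays
are $r=r_0(1+t^2F)$. Summing the steps of $\xi$, we obtain
\begin{equation}\label{phys2}
  x-tu=\int_0^\theta\frac{ds}{[1+t^2F(s)]^{N/2}} .
\end{equation}
In one dimension the right-hand side would be simply $\theta$, and the difference is due to
diffraction. Formulas (\ref{phys1}) and (\ref{phys2}) tell us in what form general solutions
should be sought.

\section{Direct method}

All functions below are real and smooth, a dot denotes $d/dt$, and $I$ is the unit $N\times N$ matrix.
We look for solutions in the parametric form
\begin{equation}\label{par}
  x=X(t,\bz,\theta),\qquad u=U(t,\bz,\theta),
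\end{equation}
which defines $u(t,x,\bz)$ locally wherever $X_\theta\neq0$. From now on, $\prt_t$, $\nabla$ and
$\Delta=\nabla^2$ acting on functions of $(t,\bz,\theta)$ are taken at fixed $\theta$. The derivatives
of $u$ with respect to $x$, $t$ and $\bz$ are $u_x=U_\theta/X_\theta$, $U_t-u_xX_t$ and
$\nabla U-u_x\nabla X$. The transverse divergence of a vector $\mathbf v$ at fixed $x$ is
$X_\theta^{-1}[\nabla\cdot(X_\theta\mathbf v)-(\nabla X\cdot\mathbf v)_\theta]$. Hence the left-hand side
of (\ref{kz}), multiplied by $X_\theta$, equals
\begin{equation}\nonumber
  \Big[U_t-\tfrac12\nabla X\cdot\nabla U+\big(f(U)-X_t+\tfrac12(\nabla X)^2\big)u_x\Big]_\theta
  +\tfrac12\nabla\cdot(X_\theta\nabla U-U_\theta\nabla X).
\end{equation}
We require the surfaces $\theta=\mathrm{const}$ to be characteristic,
\begin{equation}\label{eik}
  X_t=f(U)+\frac12(\nabla X)^2 ,
\end{equation}
and call their sections $t=\mathrm{const}$ fronts. The terms $\nabla X_\theta\cdot\nabla U$ in the
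preceding expression cancel, and under the condition (\ref{eik}) the KZ equation is equivalent to
\begin{equation}\label{tr}
  DU_\theta-\frac12U_\theta\,\Delta X+\frac12X_\theta\,\Delta U=0,\qquad D=\prt_t-\nabla X\cdot\nabla .
\end{equation}
The first two terms express the law of ray tubes, and the third describes diffraction.
Differentiation of (\ref{eik}) with respect to $\theta$ gives in addition
\begin{equation}\label{DX}
  DX_\theta=f'(U)U_\theta .
\end{equation}

We shall need the classical solution of the Hamilton-Jacobi equation with quadratic initial data. Let
\begin{equation}\label{P}
  P(\bz,\theta)=c(\theta)+\bb(\theta)\cdot\bz+\frac12\,\bz\cdot A(\theta)\bz ,
\end{equation}
where the scalar $c$, the vector $\bb$ and the symmetric matrix $A$ are arbitrary functions of $\theta$.
For a symmetric matrix $S(t)$ with $\det(I-AS)\neq0$, let $P^S(\bz,\theta)$ be the stationary value of
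\[
  P(\by,\theta)+\bp\cdot(\bz-\by)+\tfrac12\,\bp\cdot S\bp
\]
with respect to $\by$ and $\bp$. The stationary point is $\by=\bz+S\bp$,
$\bp=(I-AS)^{-1}\nabla P(\bz,\theta)$, so that
\begin{equation}\label{PS}
  P^S=P+\frac12\,\nabla P\cdot S(I-AS)^{-1}\nabla P .
\end{equation}
By stationarity, only the explicit dependence on $\bz$, $t$ and $\theta$ has to be differentiated:
\begin{equation}\label{prop}
  \nabla P^S=\bp,\qquad \prt_tP^S=\frac12\,\bp\cdot\dot S\bp,\qquad
  \prt_\theta P^S=P_\theta(\by,\theta).
\end{equation}
In particular, the Hessian of $P^S$ is the symmetric matrix $(I-AS)^{-1}A$, and
\begin{equation}\label{logdet}
  \tr\big[(I-AS)^{-1}A\dot S\big]=-\prt_t\ln\det(I-AS).
\end{equation}

Let us first take an arbitrary $f$ and find all waves that are uniform along their fronts,
$U=U(t,\theta)$, with $U_\theta\neq0$. Equation (\ref{tr}) becomes
\begin{equation}\label{tr1}
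  U_{\theta t}=\frac12U_\theta\,\Delta X ,
\end{equation}
so $\Delta X$ does not depend on $\bz$. We now argue as in the theory of the d'Alembert-Hamilton system
(cf.~\cite{fzy-91}). Applying $\Delta$ to (\ref{eik}) gives $\prt_t\Delta X=\sum_{i,j}X_{z_iz_j}^2$,
and applying it once more gives $0=\sum_{i,j,l}X_{z_iz_jz_l}^2$. Thus $X$ is necessarily a polynomial
of degree at most two in $\bz$. Write $X=P$ at $t=0$. For the coefficients of this polynomial,
(\ref{eik}) is a system of ordinary differential equations, and by (\ref{prop}) its unique solution is
\begin{equation}\label{solX}
  X=P^{tI}(\bz,\theta)+\int_0^tf\big(U(t',\theta)\big)\,dt' .
\end{equation}
Then (\ref{logdet}) gives $\Delta X=-\prt_t\ln\det(I-tA)$, and (\ref{tr1}) is integrated at once:
\begin{equation}\label{solU}
  U=g(t)+\int_0^\theta\frac{F'(s)\,ds}{\sqrt{\det\big(I-tA(s)\big)}},\qquad g(0)=F(0).
\end{equation}
Conversely, (\ref{solX}) and (\ref{solU}) satisfy (\ref{eik}) and (\ref{tr}) for any $F$, $g$ and $P$,
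whether or not $U_\theta$ vanishes. This is our first result.

{\it For any $f$ and $N$, and as long as the determinant stays positive, formulas (\ref{solX}) and
(\ref{solU}) define a solution of (\ref{kz}) wherever $X_\theta\neq0$. Initially it equals $F(\theta)$ on
the paraboloid $x=P(\bz,\theta)$. Locally, and up to the choice of the origins of $t$ and $\theta$,
every solution with $u_x\neq0$ that is uniform along a family of fronts (\ref{par}), (\ref{eik})
has this form.}

One of the functions $F,c,\bb,A$ can be fixed by relabelling $\theta$. This leaves $(N+1)(N+2)/2$
functions of the phase, besides the function $g(t)$ that specifies the field on one front. The solutions
of \cite{kp-16} have constant $A$ and $\bb$, simple waves with plane fronts have $A=0$, and (\ref{phys1})
corresponds to $c=\theta$, $\bb=0$, $A=-k(\theta)I$, $g=0$.

We turn to diffracting beams and put $f(u)=u$. The polynomial (\ref{P}) will now be the initial
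amplitude:
\begin{equation}\label{data}
  u|_{t=0}=P(\bz,\theta),\qquad \theta=x+\frac12\,\bz\cdot K\bz .
\end{equation}
Here $K$ is any constant symmetric matrix, so the beam may be focused in some directions and defocused
in others. To treat pulses and periodic waves together, we introduce a symmetric matrix $\Omega(t)$ with
$\Omega(0)=0$, to be chosen later, and define $M(t)$, $\Gamma(t)$ and $\psi(t,\bz)$ by
\begin{equation}\label{M}
  \ddot M=\Omega M,\quad M(0)=I,\quad \dot M(0)=K,\qquad
  \Gamma=\dot MM^{-1},\qquad \psi=\frac12\,\bz\cdot\Gamma\bz .
\end{equation}
The matrix $\Gamma$ solves $\dot\Gamma+\Gamma^2=\Omega$, $\Gamma(0)=K$. It is therefore symmetric, and
$\psi_t+\frac12(\nabla\psi)^2=\frac12\bz\cdot\Omega\bz$. Guided by (\ref{phys2}), we make the {\it ansatz}
\begin{equation}\label{ans}
\begin{split}
  X&=-\psi+\xi(t,\theta)+T(t)W,\qquad U=a(t)W-\frac12\,\bz\cdot\Omega\bz,\\
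  W&=P^{S}(M^{-1}\bz,\theta)+V(t,\theta),\qquad a=\dot T,
\end{split}
\end{equation}
with $T(0)=0$, $a(0)=1$, $S(0)=0$, $V(0,\theta)=0$ and $\xi(0,\theta)=\theta$. These initial values
ensure (\ref{data}). The functions $\psi,a,T$ play the same part as in \cite{kp-16}, and a background
quadratic in $\bz$ occurs also in \cite{cg-18}. The new elements are the dependence of $W$ on $\bz$
and the function $\xi$.

Substitution of (\ref{ans}) into (\ref{eik}) gives
\begin{equation}\nonumber
  \xi_t+T\Big[W_t+\nabla\psi\cdot\nabla W-\frac T2(\nabla W)^2\Big]=0 .
\end{equation}
The operator $\prt_t+\nabla\psi\cdot\nabla$ annihilates $M^{-1}\bz$. By (\ref{prop}),
$\nabla W=M^{-\top}\bp$, where $M^{-\top}$ is the transpose of $M^{-1}$, and the square bracket equals
$V_t+\frac12\bp\cdot(\dot S-TM^{-1}M^{-\top})\bp$. Hence (\ref{eik}) holds if
\begin{equation}\label{SV}
  \dot S=TM^{-1}M^{-\top},\qquad \xi_t+TV_t=0 .
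\end{equation}
We denote the Hessian of $W$ and the expansion factor of the ray tubes by
\begin{equation}\label{HJ}
  H(t,\theta)=M^{-\top}(I-AS)^{-1}AM^{-1},\qquad J(t,\theta)=\det M\,\det(I-AS).
\end{equation}
From (\ref{logdet}) and (\ref{SV}) we have
\begin{equation}\label{lapX}
  \Delta X=-\tr\Gamma+T\tr H=-\prt_t\ln J .
\end{equation}

It remains to satisfy (\ref{tr}). The {\it ansatz} gives
\begin{equation}\label{rel}
  TU_\theta=aX_\theta-a\xi_\theta,\qquad
  T\Delta U=a\Delta X+a\tr\Gamma-T\tr\Omega .
\end{equation}
Applying $D$ to the first relation and using $DX_\theta=U_\theta$, which is (\ref{DX}), we find
$T\,DU_\theta=\dot aX_\theta-(a\xi_\theta)_t$. When these three expressions are inserted into (\ref{tr})
multiplied by $T$, the terms $aX_\theta\Delta X$ cancel and we are left with
\begin{equation}\label{split}
  X_\theta\Big[\dot a+\frac a2\tr\Gamma-\frac T2\tr\Omega\Big]
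  -\Big[(a\xi_\theta)_t-\frac12\,a\xi_\theta\,\Delta X\Big]=0 .
\end{equation}
Neither bracket depends on $\bz$, and in view of (\ref{lapX}) both vanish if
\begin{equation}\label{Txi}
  \ddot T+\frac12\dot T\tr\Gamma-\frac12T\tr\Omega=0,\qquad \xi_\theta=\frac1{a\sqrt J}.
\end{equation}
These equations and (\ref{lapX}) imply $\xi_{\theta t}=\frac12T\xi_\theta\tr(H-\Omega/a)$. The factor $T$
shows that the second equation (\ref{SV}) has a solution regular at $t=0$, namely
\begin{equation}\label{xiV}
  \xi=\int_0^\theta\frac{d\theta'}{a\sqrt J}-\int_0^tT\dot g\,dt',\qquad
  V=g(t)-\frac12\int_0^t\!\!\int_0^\theta\frac{\tr(aH-\Omega)}{a^2\sqrt J}\,d\theta'dt',
\end{equation}
where $g(t)$ is any function with $g(0)=0$. Thus, as long as $a$, $\det M$ and $\det(I-AS)$ stay positive,
(\ref{eik}) holds, and (\ref{tr}) holds for $t>0$ and by continuity at $t=0$. Since $X_\theta=1$
initially, we have solved the problem (\ref{data}). The functions $\Omega$ and $g$ have still to be fixed
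by the conditions imposed along the $x$ axis.

For a pulse entering a medium at rest we have $P=0$ for $\theta\geq0$, and the choice $\Omega=0$, $g=0$
makes $U$ vanish there at all times. Equations (\ref{M}), (\ref{SV}) and (\ref{Txi}) are then
integrated explicitly,
\begin{equation}\label{coef}
  M=I+tK,\qquad a=\frac1{\sqrt{\det M}},\qquad T=\int_0^ta\,dt',\qquad S=\int_0^tTM^{-2}dt',
\end{equation}
and we arrive at our main result.

{\it For $f=u$, any $N$, any symmetric $K$ and any functions $c,\bb,A$ vanishing for $\theta\geq0$, the
pulse with the initial data (\ref{P}), (\ref{data}) is given by the quadratures}
\begin{equation}\label{main}
\begin{split}
  &u=a\Big[P^S(M^{-1}\bz,\theta)-\int_0^t\frac{\xi_t(t',\theta)}{T(t')}\,dt'\Big],\qquad
  x+\frac12\,\bz\cdot KM^{-1}\bz-\frac Ta\,u=\xi(t,\theta),\\
  &\xi(t,\theta)=\int_0^\theta\frac{ds}{\sqrt{\det\big(I-A(s)S(t)\big)}} ,
\end{split}
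\end{equation}
{\it where $P^S$ is the polynomial (\ref{PS}) and $M,a,T,S$ are given by (\ref{coef}). The formulas hold
as long as $\det M$, $\det(I-AS)$ and $X_\theta$ stay positive.}

Formula (\ref{phys2}) is the case $K=0$, $P=F(\theta)(1-r^2)$. The first relation (\ref{rel}) shows that
\begin{equation}\label{ux}
  u_x=\frac aT\Big(1-\frac{\xi_\theta}{X_\theta}\Big),
\end{equation}
so $u_x\to-\infty$ when $X_\theta\to+0$. A zero of $X_\theta$ thus always means wave breaking.

For a periodic wave, let $c,\bb,A$ have period $L$ and zero mean, and let $\langle\cdot\rangle$ denote the
average over $\theta$. We now determine $M$, $S$, $T$ from the closed system
\begin{equation}\label{ode}
  \ddot M=\Omega M,\qquad \dot S=TM^{-1}M^{-\top},\qquad \dot T=\big\langle J^{-1/2}\big\rangle,
  \qquad \Omega=\big\langle J^{-1/2}H\big\rangle ,
\end{equation}
with the same initial values as before. Its right-hand sides are smooth near the initial point, and
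$\Omega(0)=\langle A\rangle=0$, $\dot T(0)=1$. Differentiating the third equation and using (\ref{lapX}),
we get $\ddot T=-\frac12\dot T\tr\Gamma+\frac12T\tr\Omega$, which is the first condition (\ref{Txi}).
Further, (\ref{ode}) implies
\begin{equation}\label{means}
  \langle\xi_\theta\rangle=1,\qquad \big\langle(aH-\Omega)\xi_\theta\big\rangle=0 .
\end{equation}
By (\ref{xiV}), $\xi-\theta$ and $V$ are therefore periodic in $\theta$, and so are $X-\theta$ and $U$.
The mean of $u$ over $x$ is $\langle UX_\theta\rangle=\langle U\xi_\theta\rangle$, because $UW_\theta$ is
the $\theta$-derivative of a periodic function. By (\ref{means}) the Hessian of this mean in $\bz$ vanishes.
If $\bb=0$, the mean is also even in $\bz$, so it equals $ag(t)$ plus a function of $t$ that does not
involve $g$ and vanishes at $t=0$. A unique choice of $g$ makes it zero. We have proved the following.

{\it For periodic data (\ref{P}), (\ref{data}) with zero mean, formulas (\ref{ans}) and (\ref{xiV}),
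together with the ordinary differential equations (\ref{ode}), give an exact solution that has period $L$
in $x$. For $\bb=0$, $g$ can be chosen so that its mean is zero at all $t$ and $\bz$.}

A quadratic amplitude grows at large $\bz$, whereas a real source has a finite aperture. We finish
this section by showing, with a standard energy argument, that a pulse is insensitive to the distant
part of the source. Let $f$ be arbitrary again, let $\psi=\frac12\bz\cdot K(I+tK)^{-1}\bz$, and take a point
$(t_1,x_1,\bz_1)$ with $t_1>0$ and $I+t_1K$ positive definite. For a constant $m$ put
\begin{equation}\label{cone}
  \Sigma=x_1-m(t_1-t)+\frac{|\bz-\bz_1|^2}{2(t_1-t)},\qquad
  \mathcal C=\{0\leq t<t_1,\ \Sigma\leq x\leq-\psi\}.
\end{equation}
Then $\Sigma_t=m+\frac12(\nabla\Sigma)^2$. The sections $t=\mathrm{const}$ of $\mathcal C$ are compact,
since the Hessian $(I+t_1K)(I+tK)^{-1}/(t_1-t)$ of $\Sigma+\psi$ is positive definite.

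Let $u_1,u_2$ be smooth solutions of (\ref{kz}) for $0\leq t<t_1$, $x\geq\Sigma$, both vanishing for
$x\geq-\psi$. Put $w=u_2-u_1$, $\phi=-\int_x^\infty w\,dx'$ and $\bar f=\int_0^1f(u_1+sw)\,ds$.
Integration of the difference of the two equations gives $w_t+(\bar fw)_x+\frac12\Delta_\bot\phi=0$.
Multiplying by $2w=2\phi_x$, we find
\begin{equation}\nonumber
  (w^2)_t+\big(\bar fw^2-\tfrac12(\nabla\phi)^2\big)_x+\nabla\cdot(w\nabla\phi)=-\bar f_xw^2 ,
\end{equation}
where $\prt_t$ and $\nabla$ are now taken at fixed $x$. For $E(t)=\int_{x>\Sigma}w^2\,dx\,d\bz$ this yields
\begin{equation}\label{energy}
  \dot E=-\int_{x>\Sigma}\bar f_xw^2\,dx\,d\bz
  -\int_{x=\Sigma}\Big[(m-\bar f)w^2+\frac12(\nabla\phi+w\nabla\Sigma)^2\Big]d\bz .
\end{equation}
Suppose that $f(u_1)<m$ in $\mathcal C$ and that $w=0$ in $\mathcal C$ up to some moment $t_*<t_1$. By
compactness, $\bar f<m$ in $\mathcal C$ for a short time after $t_*$. During this time (\ref{energy}) gives
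$\dot E\leq\mathrm{const}\cdot E$, and hence $E=0$. So there can be no last such moment before $t_1$, and
we obtain the following statement.

{\it If $f(u_1)<m$ in $\mathcal C$ and $u_2=u_1$ on the section $t=0$ of $\mathcal C$, then $u_2=u_1$
everywhere in $\mathcal C$.}

\section{Examples}

We begin by recovering the known solutions. For $A=0$, $\bb=0$, Eq.~(\ref{main}) gives $\xi=\theta$ and
\begin{equation}\nonumber
  u=a\,c\Big(x+\frac12\,\bz\cdot KM^{-1}\bz-\frac Ta\,u\Big).
\end{equation}
With $N=2$ and $K=\mathrm{diag}(k_1,k_2)$, $k_1>0>k_2$, this is the pulse of \cite{kp-16} that diverges in one
transverse direction and converges in the other.

Next we take $N=2$, $f=u$ and a beam of unit radius focused at $t=d$, that is,
\begin{equation}\label{parab}
  P=F(\theta)(1-r^2),\qquad K=-I/d ,
\end{equation}
where $F$ is supported in a finite interval of the half-line $\theta\leq0$. All matrices are now scalar,
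$A=-2F$, and (\ref{coef}) gives
\begin{equation}\nonumber
  M=\frac1a=1-\frac td,\qquad T=-d\ln M,\qquad S=d^2\Big(1-\frac{1+\ln M}{M}\Big).
\end{equation}
The solution (\ref{main}) reads
\begin{equation}\label{foc}
\begin{split}
  &u=\frac1M\bigg[F-\frac{Fr^2}{M^2(1+2SF)}
  +\int_0^t\!\!\int_0^\theta\frac{2F\,d\theta'dt'}{M^2(1+2SF)^2}\bigg],\\
  &x=\frac{r^2}{2(d-t)}+TMu+\int_0^\theta\frac{d\theta'}{1+2SF}.
\end{split}
\end{equation}
For an unfocused beam ($d\to\infty$) we have $T=t$, $S=t^2/2$, and the time integral is elementary:
\begin{equation}\label{unf}
\begin{split}
  &u=F-\frac{Fr^2}{1+t^2F}
  +\int_0^\theta\Big[\frac{tF}{1+t^2F}+\sqrt F\arctan\big(t\sqrt F\big)\Big]d\theta',\\
  &x=tu+\int_0^\theta\frac{d\theta'}{1+t^2F}.
\end{split}
\end{equation}
Where $F<0$, the term with the arctangent stands for
$-\sqrt{|F|}\,\mathrm{artanh}(t\sqrt{|F|})$. To first order in $F$, (\ref{unf}) reduces to
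$u=F(x)(1-r^2)+2t\int_0^xF\,dx'$, the solution of the linear diffraction problem.

Let us find when the wave (\ref{unf}) breaks in the case of a compression pulse, $F\geq0$.
Differentiation gives
\begin{equation}\label{Xth}
  X_\theta=1+t\sqrt F\arctan\big(t\sqrt F\big)+tF'\Big[1-\frac{r^2}{(1+t^2F)^2}\Big].
\end{equation}
Inside the beam, $r\leq1$, the square bracket lies between $0$ and $1$, and it equals $1$ only on the axis.
Outside the support of $F$ we have $X_\theta=1$. Hence the solution is single-valued and smooth in the
whole cylinder $r\leq1$ until $X_\theta$ first vanishes, which can happen only on the axis. The breaking
time $t_b$ is the least $t>0$ at which
\begin{equation}\label{tb}
  \frac1t+\sqrt F\arctan\big(t\sqrt F\big)=-F'
\end{equation}
for some $\theta$. Without the second term this would be the familiar condition for a plane wave, so
diffraction delays breaking. The left-hand side has the $t$-derivative $-1/[t^2(1+t^2F)]$, and it decreases
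from $+\infty$ to $\frac\pi2\sqrt F$. Consequently, {\it the wave (\ref{unf}) with $F\geq0$ breaks inside
the beam if and only if}
\begin{equation}\label{thr}
  F'(\theta)+\frac\pi2\sqrt{F(\theta)}<0\quad\text{\it for some }\theta .
\end{equation}
Otherwise it stays smooth in the cylinder $r\leq1$ for all $t\geq0$.

Suppose now that the source coincides with $F(x)(1-r^2)$ only for $r\leq1$ and is arbitrary outside, for
instance smoothly cut off. Formula (\ref{unf}) shows that $u\leq F_{\max}=\max F$, so any $m>F_{\max}$ may be
used in (\ref{cone}). For $K=0$ the set $\mathcal C$ lies in the cylinder
$|\bz-\bz_1|^2\leq2t_1(mt_1-x_1)$. Therefore any smooth solution generated by this source and vanishing for
$x\geq0$ is given exactly by (\ref{unf}) at all points with
\begin{equation}\label{region}
  t<t_b,\qquad x\leq0,\qquad r+\sqrt{2t\,(tF_{\max}-x)}<1 .
\end{equation}
If the breaking point satisfies the last inequality, then by (\ref{ux}) no such solution can remain smooth
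beyond $t_b$. This is the case for all sufficiently short pulses $F=\Phi(\theta/\ell)$ of a given shape
$\Phi$, because $t_b$ and the coordinate $x$ of the breaking point are then $O(\ell)$.

As a periodic example we take the sinusoidal beam $P=\varepsilon(1-r^2)\sin\theta$ with $N=2$ and $K=kI$.
Here $A=-2\varepsilon\sin\theta$, $J=R^2$ and $H=A/(MR)$, where $R=M(1+2\varepsilon S\sin\theta)$ is the
relative radius of a ray tube. Equations (\ref{ode}) give
\begin{equation}\nonumber
  \ddot M=\langle AR^{-2}\rangle,\qquad
  \frac{d^2(MS)}{dt^2}=S\ddot M+\frac{\dot T}{M}=\langle R^{-2}\rangle .
\end{equation}
The averages follow from $\langle(\alpha+\beta\sin\theta)^{-1}\rangle=(\alpha^2-\beta^2)^{-1/2}$ by
differentiation with respect to $\alpha$ and $\beta$. For the radii $R_\pm=M(1\pm2\varepsilon S)$ at the crest
and at the trough we obtain
\begin{equation}\label{Rpm}
  \ddot R_\pm=\pm\frac{2\varepsilon R_\pm}{(R_+R_-)^{3/2}},\qquad R_\pm(0)=1,\qquad \dot R_\pm(0)=k ,
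\end{equation}
and $a=(R_+R_-)^{-1/2}$. The whole field, with all its harmonics, is expressed through these two functions
by quadratures. For $\varepsilon>0$ the crests are defocused and the troughs are focused.

Finally, we illustrate the family (\ref{solX}), (\ref{solU}) for an arbitrary $f$ with $f(0)=0$. Let $F$ have
compact support in $\theta<0$, and put $g=0$, $P=\theta(1+r^2/2)$. Initially $u=F\big(x/(1+r^2/2)\big)$, which
for each $x$ vanishes at large $r$. For $\theta\leq0$ the solution is
\begin{equation}\label{ex3}
  u=\int_0^\theta\frac{F'(s)\,ds}{(1-ts)^{N/2}},\qquad
  x=\theta+\frac{\theta r^2}{2(1-t\theta)}+\int_0^tf(U)\,dt',
\end{equation}
and $u=0$ for $x\geq0$. It is bounded by $\int|F'|\,ds$, and
\begin{equation}\nonumber
  X_\theta=1+\frac{r^2}{2(1-t\theta)^2}+F'(\theta)\int_0^t\frac{f'(U)\,dt'}{(1-t'\theta)^{N/2}} .
\end{equation}
The solution is smooth in the entire space until $X_\theta$ first vanishes. This can occur only at $r=0$ and
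at a phase with $F'\neq0$, so that $u_x$ becomes infinite there. For $f=u$, $N=2$ the breaking time is
\begin{equation}\label{tb3}
  t_b=\min_{\theta:\,F'(\theta)<0}\frac{\exp|\theta/F'(\theta)|-1}{|\theta|}.
\end{equation}
If the minimum is attained at one value of $\theta$, the wave breaks at a single point of space. The point
symmetries listed in \cite{cg-18} map paraboloids at a fixed time to paraboloids at a fixed time, so they
cannot produce such a wave from the solutions of \cite{ms-11,ss-16,kp-16}, which break on a whole paraboloid.

\section{Conclusion}

In characteristic variables, equations of KZ type can be integrated exactly when the fronts are
paraboloids whose curvature changes from one front to the next. For an arbitrary nonlinearity this gives
all waves that are uniform along their fronts. For the quadratic nonlinearity the uniform quantity need not
be the amplitude: it can be the combination $x+\psi-Tu/a$. This observation solves the initial value problem
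for beams with any quadratic transverse distribution of amplitude, any waveform and any astigmatic focusing.
Integrability of the equation is nowhere used.

Physically, the solutions describe exactly how diffraction changes the waveform, how compression and
rarefaction phases acquire different widths, and how breaking begins on the axis of a beam. They hold up
to wave breaking or the formation of a caustic, and we have not continued them by shocks. For a source of
finite aperture the pulse formulas are proved only in a region that the signal from the edge has not reached,
such as (\ref{region}); in particular, the threshold (\ref{thr}) refers to the untruncated parabolic profile.
Within these limits the solutions can serve as exact tests for numerical codes and for paraxial approximations.

\end{document}
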